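\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Sch}{\mathsf{2Perv}}
\newcommand{\Hom}{\operatorname{Hom}}
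\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Direct Images of Perverse Schobers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct direct images of perverse schobers along arbitrary morphisms of complex affine varieties, and prove that they are compatible with composition. The direct image to a point defines a Fukaya category with coefficients in every dimension, and compatibility with composition is its Leray theorem. Adapting a construction of Okitani, we describe a schober by a semiorthogonal decomposition invariant under the braid monodromy of a family of test functions, and we show that the choice of family does not matter. The direct image is obtained by degenerating the graph of the map and taking the largest subobject supported on the target. The main point is that, for monodromic schobers, this last operation commutes with specialization. On the line we recover the schobers of Kapranov and Schechtman and their compactly supported sections.
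\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kapranov and Schechtman \cite{KS} introduced perverse schobers with an application in view. Kontsevich had proposed to study the Fukaya category of a space by mapping it to a smaller one, and schobers were to be the coefficients which then appear on the base. In cohomology this method rests on the existence of direct images and on their compatibility with composition. We establish both for schobers on affine varieties of any dimension.

\subsection{Direct images of perverse sheaves}

The usual definition of a direct image involves complexes of sheaves, for which no suitable categorification is available. There is, however, a formula that stays inside the abelian category. Let $g:U\to V$ be a polynomial map of vector spaces, and consider the embeddings
\[\iota_t:U\to V\times U,\qquad \iota_t(x)=(g(x),tx).\]
For a perverse sheaf $F$ on $U$, the nearby cycles $\psi$ of $\iota_{t*}F$ at $t=0$ form a perverse sheaf which is monodromic along $U$. This is Verdier's specialization \cite{Ver}, taken at infinity. By the contraction principle,
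\begin{equation}\label{eq:classical}
{}^pH^0(g_!F)\ =\ \text{the largest subobject of }\psi(\iota_{t*}F)\text{ supported on }V\times 0 .
\end{equation}
Since $g$ is affine, $g_!$ is left $t$-exact, so these functors compose.

\subsection{The aim of this paper}

We categorify \eqref{eq:classical} in three steps.
\begin{itemize}
\item Step 1: Define schobers on a vector space with arbitrary singular support, in a way that admits nonlinear embeddings.
\item Step 2: Define specialization and the largest subobject with given support.
\item Step 3: Show that these two operations commute on monodromic schobers.
\end{itemize}
The first two steps define $g_!$. The third gives compatibility with composition.

\subsection{Main constructions and results}

Let $\Lambda\subset T^*V$ be a conic algebraic Lagrangian, and let $q$ be a general quadratic form on $V$. For $a\in V^*$, the function $q-a$ has finitely many critical values relative to $\Lambda$. These braid as $a$ varies.

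A \emph{perverse schober with singular support in $\Lambda$} is a stable category with an $\infty$-admissible semiorthogonal decomposition (SOD), indexed by these critical values and fixed by their braid monodromy. One should think of the category as the Fukaya--Seidel category of $q-a$ with coefficients in the schober. Schobers form an $(\infty,2)$-category $\Sch_\Lambda(V)$. Theorem~\ref{thm:charts} shows that it is independent of $q$, and that general polynomials of any higher degree give the same answer.

Let $X$ be an affine variety and $\cS$ a finite set of irreducible closed subvarieties. Embed $X$ in a vector space $V$, and put $\Sch(X,\cS)=\Sch_\Lambda(V)$ for $\Lambda=\bigcup_{S\in\cS}T^*_SV$. Enlarging $\cS$ gives a fully faithful functor, which we suppress from the notation. Our main result is the following.

\begin{thm}\label{thm:main}
The $(\infty,2)$-category $\Sch(X,\cS)$ is independent of the embedding. For every morphism $g:X\to X'$ of complex affine varieties and every $\cS$, there are a finite set $\cS'$ and a direct image functor
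\[g_!:\Sch(X,\cS)\to\Sch(X',\cS'),\]
given by the formula \eqref{eq:classical}. These functors satisfy $\id_!\simeq\id$ and $(g'g)_!\simeq g'_!g_!$.
\end{thm}

No condition is placed on the dimensions, on the singularities of $g$, or on its behaviour at infinity.

A schober on a point is a stable category. We define the \emph{Fukaya category with coefficients} $\Fuk(X,\cF)$ to be the direct image of $\cF$ to a point.

\begin{cor}[Leray theorem]
For every morphism $g:X\to X'$ of affine varieties and every schober $\cF$ on $X$, we have $\Fuk(X,\cF)\simeq\Fuk(X',g_!\cF)$.
\end{cor}

Our second result compares these constructions with the known ones on a line. It combines Propositions~\ref{prop:line} and \ref{prop:FS}.

\begin{thm}
Schobers on $\C$ in the above sense are the schobers of Kapranov--Schechtman. For such a schober, $\Fuk(\C,\cF)$ is the kernel of the spherical functor from its Fukaya--Seidel category to its generic stalk.

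If $\cF$ is a schober on a vector space and $g$ is a general polynomial of degree at least two, then the Fukaya--Seidel category of $g_!\cF$ is the category which $\cF$ attaches to the test function $g$.
\end{thm}

We do not organize the equivalences $(g'g)_!\simeq g'_!g_!$ into a coherent system, and we do not treat base change. Our $\Fuk$ is defined without Floer theory. We do not prove a comparison with wrapped Fukaya categories; Example~\ref{eg:constant} is our only comparison with symplectic geometry.

\subsection{Relation to other work}

Global sections of schobers on curves are studied in \cite{HK,KSS,Chr}. A pushforward along $z\mapsto z^n$ is defined on objects by Garg--Li--Okitani \cite{GLO}, who also mention a forthcoming 2-categorical version due to Abell\'an--Christ--Jasso.

Our starting point is the work of Okitani \cite{Oki}. Categorifying Gelfand--MacPherson--Vilonen \cite{GMV}, he defines microlocal schobers along a hypersurface and identifies them with SODs periodic for braid monodromy \cite[\S8]{Oki}. Definition~\ref{defn:front} is his notion with the autoequivalence omitted. The $A_{d-1}$ categories in \S\ref{sub:extension} play the role of the acyclic cycles in his Radon transform for $y^m=x^n$. Periodic SODs were introduced in \cite{HLS,DKS}.

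Several of our arguments have classical models.
\begin{itemize}
\item Lemma~\ref{lem:A} categorifies Gabrielov's distinguished bases for sums of functions \cite{Gab}.
\item Tameness is adapted from Broughton \cite{Bro}, and Lemma~\ref{lem:stable} uses a vector field argument familiar from equisingularity theory.
\item Theorem~\ref{thm:contract} is the analogue of the compatibility of hyperbolic localization with nearby cycles \cite{Ric}. Its proof imitates non-characteristic deformation \cite{KaS}, and the way thimbles are moved along cuts is suggested by spectral networks \cite{GMN}.
\end{itemize}

\subsection{Conventions}

Fix a commutative ring spectrum $k$. Let $\St$ be the $(\infty,2)$-category of stable presentable $k$-linear categories and colimit-preserving functors. Subcategories are full, stable and closed under colimits. In an SOD $\langle\cC_1,\dots,\cC_n\rangle$ we have $\Hom(\cC_j,\cC_i)=0$ for $i<j$, and zero components are allowed. Two subcategories are \emph{orthogonal} if morphisms vanish in both directions.

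A \emph{Lagrangian} is a finite union of conormal varieties. We use the fact that a limit of Lagrangians of bounded degree, over an affine or projective space, is a Lagrangian \cite{Kle}. \emph{General} means outside a countable union of proper subvarieties. We pass to subsequences without comment. This is harmless, since in the end a single index suffices to compare two fixed functors.

\subsection{Organization of paper}

In \S\ref{sec:dec} we study SODs indexed by moving points of the plane. In \S\ref{sec:schobers} we define schobers and prove independence of the test functions. In \S\ref{sec:mon} we carry out Step 3. In \S\ref{sec:direct} we prove Theorem~\ref{thm:main}, and in \S\ref{sec:line} we treat the line.

\section{Decomposed categories}\label{sec:dec}

This section contains the category theory that we need.

A \emph{ray} is a smoothly embedded path $[0,\infty)\to\C$ which eventually runs horizontally to the right. \emph{Height} means imaginary part. Given a finite set $R\subset\C$, a \emph{cut} is a ray meeting $R$ exactly in its initial point. A \emph{system of cuts} consists of disjoint cuts, one for each point, ordered by their eventual heights.

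\begin{defn}
An \emph{$R$-decomposition} of $\cC\in\St$ assigns a subcategory $\cC_\gamma$ to each isotopy class of cuts, in such a way that every system of cuts gives an SOD of $\cC$. These form an $(\infty,2)$-category $\Dec(R)$. Its morphisms are the functors preserving every $\cC_\gamma$, with all natural transformations between them.
\end{defn}

An elementary move of cuts keeps all components but one, so it is a mutation. Two systems sharing a cut are joined by moves which keep that cut. Hence, once a system of cuts is fixed, an $R$-decomposition is the same as an $\infty$-admissible SOD \cite[\S3.1]{Oki}. Decompositions can be transported along any motion of $R$.

\begin{defn}\label{defn:front}
Let $B$ be a convex open subset of a complex affine space. A \emph{front} over $B$ is a closed hypersurface $Z\subset B\times\C$, finite over $B$. Let $B^\circ$ be the complement of its branch locus. An object of $\Dec(B)=\Dec(B,Z)$ is a category with a locally constant family of $Z_b$-decompositions, $b\in B^\circ$.
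\end{defn}

Thus $\Dec(B)$ is the full sub-$(\infty,2)$-category of $\Dec(Z_b)$ consisting of the decompositions fixed by $\pi_1(B^\circ,b)$. In particular, functors to $\Dec(B)$ may be compared at a single point. Fronts are algebraic except in local arguments.

\subsection{Windows and merging}

\begin{lem}\label{lem:adjoints}
An SOD is $\infty$-admissible if and only if the inclusions of its components have all iterated adjoints. A functor is a morphism in $\Dec(R)$ if and only if, for one system of cuts, it preserves the components and commutes with all these adjoints.
\end{lem}

\begin{proof}
The iterated orthogonals of a component are generated by components of mutations. The iterated adjoints of its inclusion are composites of the inclusions and projections attached to consecutive orthogonals. This gives necessity. Conversely, a mutated component is the image of $\Cone(I_jI_j^RI_i\to I_i)$ or of $\Cone(I_i\to I_jI_j^LI_i)$, where the $I_i$ are the inclusions. Both conditions pass to composites and cones.
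\end{proof}

Let $\Delta$ be a closed disc whose boundary misses $R$. A \emph{tail} is a ray from its rightmost point which misses $R$ and is isotopic outside $\Delta$ to the horizontal ray. The cuts which stay in $\Delta$ and then follow the tail generate an $(R\cap\Delta)$-decomposed category $\cC_\Delta$, which we call the \emph{window}.

When the tail moves across a point, the old and new windows are identified with the same Verdier quotient. So the window functor is independent of the tail up to equivalence, and it commutes with motions of $R$ that avoid $\partial\Delta$.

If $R$ lies in small disjoint discs around the points of $R_0$, their windows define an $R_0$-decomposition. We call this \emph{merging}. Conversely, by Lemma~\ref{lem:adjoints}, decompositions of the components of an $R_0$-decomposition \emph{refine} it to an $R$-decomposition. We always refine along horizontal tails, slightly tilted if two heights coincide.

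For any ray $\rho$, let $\cC_\rho$ be generated by the cuts in a thin neighbourhood of $\rho$. Define $\cC_{<t}$, $\cC_{\le t}$ and $\cC_{\ge t}$ in the same way from horizontal half-planes.

An object of $\Dec(B)$ has a $Z_b$-decomposition at every $b\in B$, obtained by merging from nearby points of $B^\circ$. We can therefore pull it back along affine maps. Moreover $\cC_\rho(b')\subset\cC_\rho(b)$ for $b'$ near $b$.

If $\partial\Delta$ misses $Z_b$ for all $b$ in a convex open set, then $\cC_\Delta$ is decomposed over that set. Indeed, the relevant fundamental group is generated by meridians, and near any point a fixed tail can be used. The window of a small disc around a point of $Z_b$ is called a \emph{cluster}. It is decomposed over a neighbourhood of $b$.

\subsection{Supports}

Let $R'\subset R$. Call the points of $R'$ \emph{fixed} and the others \emph{moving}, and put
\[\Gamma\cC=\{E\in\cC:\Hom(\cC_\delta,E)=0\text{ for every cut }\delta\text{ from a moving point}\}.\]

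\begin{lem}\label{lem:support}
The subcategories $\cK_\gamma=\Gamma\cC\cap\cC_\gamma$ decompose $\Gamma\cC$. They vanish at moving points, and at fixed points they depend only on the isotopy class of $\gamma$ relative to $R'$. The functor $\Gamma$ is right adjoint to the inclusion $\Dec(R')\subset\Dec(R)$.
\end{lem}

\begin{proof}
Let $E\in\Gamma\cC$. In any system of cuts, the component of $E$ at a moving point vanishes. To see this, mutate that cut to the top position. The component changes by an equivalence, and the top component is given by the right adjoint of the inclusion.

It follows that an elementary move involving a moving point does not change the components of $E$, as objects of $\cC$. Such moves allow the cuts from fixed points to pass across moving points, and allow the remaining cuts to be chosen freely. So they lead to a system with any prescribed cut $\delta$ from a moving point on top. Hence all components of $E$ lie in $\Gamma\cC$, which proves the first two assertions.

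A morphism out of an object of $\Dec(R')$ lands in $\cC_\delta^\perp$, again by putting $\delta$ on top. This gives the adjunction.
\end{proof}

\subsection{Limits of fronts}

Let $Z_n$ be fronts over $B$ of bounded degree, whose equations converge projectively to a polynomial $P$. We write $Z_n\to Z$ if
\[\{P=0\}\subset Z\cup(Y\times\C)\]
for a possibly empty hypersurface $Y\subset B$, called the \emph{exceptional set}. For $b\in B^\circ\setminus Y$ and $n\gg0$, each point of $Z_{n,b}$ is either close to $Z_b$ or very large. Taking a large window and merging gives a functor
\[\spc_n:\Dec(B,Z_n)\to\Dec(Z_b).\]

\begin{lem}\label{lem:limit}
The following hold for $n\gg0$.
\begin{enumerate}[(a)]
\item The functor $\spc_n$ commutes with transport along any given path in $B^\circ\setminus Y$. If $Y$ contains no component of the branch locus, it takes values in $\Dec(B,Z)$.
\item Suppose $Z_{n,j}\to Z_n$ for each $n$, with uniformly bounded degrees. If $j(n)$ grows fast enough, then $Z_{n,j(n)}\to Z$, and the resulting functor is $\spc_n\circ\spc_{j(n)}$.
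\item Let $(B_n,Z_n)$ be fronts of bounded degree, and let $\phi_{n,s}:B\to B_n$, $s\in[0,1]$, be paths of affine maps. Suppose $\phi_{n,s_n}^*Z_n\to Z$ for every choice of the $s_n$. Then $\spc_n\phi_{n,0}^*\simeq\spc_n\phi_{n,1}^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The dichotomy between close and large points is uniform on compact subsets of $B\setminus Y$, which gives the first claim. For the second, $\pi_1(B^\circ)$ is generated by meridians bounding discs disjoint from $Y$. The window is decomposed over each such disc.

(b) Take $j(n)$ so that the equation of $Z_{n,j(n)}$ is within $1/n$ of its limit in $j$. The new exceptional set lies in $Y\cup\lim Y_n$. Compute all the functors at a point outside this set and outside every $Y_n$, enlarging $j(n)$ as necessary.

(c) Work in a small ball $O\subset B^\circ$. Fix a large disc $\Delta$ and $c\in\partial\Delta$. Let $K$ be the compact set of limits of the normalized equations $P_{n,s}$ of $\phi_{n,s}^*Z_n$. For $P\in K$, the set $\{b\in O:P(b,c)\ne0\}$ is nonempty and connected, and over it all roots of $P$ lie on $Z$.

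Cover $K$ by finitely many open sets, with a point $b_i$ such that $P(b_i,c)\neq0$ on the closure of the $i$th set. Cover each overlap by finitely many sets on which a single path from $b_i$ to $b_j$ has the same property. This yields, for $n\gg0$, a path $(s,b)$ between the two given endpoints along which $|P_{n,s}(b,c)|\ge\eta$, with $\eta>0$ independent of $n$. For $n\gg0$ the roots in $\Delta$ stay close to $Z_b$ along this path. So the merged window is constant along it.
\end{proof}

\subsection{Sums of polynomials in one variable}

Let $\cP_d$ be the space of monic polynomials of degree $d$. View $\cP_d^m$ as the space of \emph{separated} polynomials $p_1(z_1)+\dots+p_m(z_m)$, with the front of critical values. Let $\cA$ be the category of representations of the $A_{d-1}$ quiver in $k$-modules.

\begin{lem}\label{lem:A}
The category $\cT=\cA^{\otimes m}$ has a decomposition over $\cP_d^m$ for which $\cC\mapsto\cC\otimes\cT$ is an equivalence $\St\to\Dec(\cP_d^m)$. Its components along horizontal cuts are tensor products of components of $\cA$, and each is equivalent to $k$-modules.
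\end{lem}

\begin{proof}
Let $m=1$. Label the sheets of a polynomial over $+\infty$ cyclically by their asymptotic directions. A cut gives a transposition $(ij)$, and we assign to it the subcategory generated by the interval module $M_{ij}$. With the appropriate orientation of the labels, the factorization into consecutive transpositions gives a full exceptional sequence.

Adjacent transpositions in a factorization are either disjoint non-crossing chords, or chords with a common endpoint. In the first case the modules are orthogonal. In the second, the Hurwitz move and the mutation both produce the third term of a triangle $M_{ij}\to M_{il}\to M_{jl}$. So we have a decomposition of $\cA$ over $\cP_d$.

By Riemann's existence theorem, the braid monodromy group is the stabilizer of the factorization. Consider adjacent components of any object of $\Dec(\cP_d)$. If their transpositions commute, they are fixed by $\sigma^2$, so they are orthogonal. Otherwise they are fixed by $\sigma^3$, so their gluing functor is an equivalence \cite{DKS}.

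Choose cuts whose transpositions form a path, with the odd edges listed first. The category is then glued from the sum of the odd components and the sum of the even ones, along a zigzag of equivalences. Morphisms are determined by maps of such zigzags. Since zigzags of equivalences form the $(\infty,2)$-category $\St$, the case $m=1$ follows.

For general $m$, order the tensor products of horizontal components by height. This is an $\infty$-admissible SOD by Lemma~\ref{lem:adjoints}. There are two kinds of general walls. If two values of one factor exchange heights, the SOD undergoes the corresponding mutations. If two sums exchange heights while no factor does, then between them one factor goes up and another goes down, so their components are orthogonal. Thus $\cT$ is decomposed.

Conversely, restrict an object of $\Dec(\cP^m_d)$ to $\{z_1^d+\dots+z_{m-1}^d\}\times\cP_d$. This writes its category as $\cC'\otimes\cA$. Each cluster $\cC'\otimes\cA_\gamma\simeq\cC'$ is decomposed near the origin of $\cP_d^{m-1}$, hence over all of it by quasi-homogeneity. The mutation functors between clusters are the identity on $\cC'$. So this decomposition is locally constant on the connected space of pairs consisting of a point of $\cP_d^\circ$ and a critical point. The given decomposition is therefore a product at one point, hence everywhere. We conclude by induction, using Lemma~\ref{lem:adjoints} for morphisms.
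\end{proof}

\section{Perverse schobers on a vector space}\label{sec:schobers}

In this section we define schobers and construct the operations which enter \eqref{eq:classical}.

Let $\Lambda\subset T^*V$ be a Lagrangian. A \emph{critical point} of a function $h$ is a point $x$ with $(x,dh(x))\in\Lambda$. A \emph{family} is a convex open subset $B$ of a finite-dimensional affine space of polynomials, with $B+V^*=B$. It is \emph{tame} if critical points stay bounded over compact subsets of $B$.

The critical values $v=h(x)$ of a tame family form a front. Since the Liouville form vanishes on $\Lambda$, a variation $\dot h$ changes them by
\begin{equation}\label{eq:slope}
\dot v=\dot h(x).
\end{equation}
In particular, over $B^\circ$ the critical points are simple and have distinct values. A polynomial $h$ is \emph{regular} if $h+V^*$ is tame and $h\in(h+V^*)^\circ$.

\begin{defn}
A \emph{chart} is a tame family $B$ whose directions include all quadratic forms. We put $\Sch_\Lambda(V)=\Dec(B)$.
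\end{defn}

\begin{thm}\label{thm:charts}
For any two charts there is a distinguished equivalence $\Dec(B)\simeq\Dec(B')$, and these equivalences compose. For general $h\in B$ we have $\Dec(B)=\Dec(h+V^*)$.
\end{thm}

We prove this in \S\S\ref{sub:tame}--\ref{sub:independence}. Passing from test functions of high degree to those of low degree is a matter of taking windows. The work lies in the opposite direction, which is Proposition~\ref{prop:extension}.

\subsection{Tame families}\label{sub:tame}

Let $\Lambda_\infty=\lim_{t\to0}\{(tx,\xi):(x,\xi)\in\Lambda\}$. Let $\Omega$ be an open convex cone of forms $F$ of degree $d\ge2$ such that $(x,dF(x))\notin\Lambda_\infty$ for all $x\ne0$. By rescaling, $\Omega+\cO_{<d}$ is tame, where $\cO_{<d}$ is the space of polynomials of degree less than $d$. We call it a \emph{standard chart}. By Euler's identity and Bertini's theorem, the general member of any base point free linear system of forms lies in such a cone.

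If $h$ lies in a chart, the critical points of $h-a$ satisfy
\begin{equation}\label{eq:linear}
|x|\le C(1+|a|).
\end{equation}
Otherwise arbitrarily large points would be critical for $h$ plus arbitrarily small quadratic forms.

A tame family $B$ is \emph{ample} if there is a subspace $K\subset V^*$ such that the squares of its elements are directions of $B$, and $h+K$ meets $B^\circ$ for every $h\in B$. Charts are ample. We write $\Lambda_n\to\Lambda$ if the $\Lambda_n$ have bounded degree and all limits of their points lie in $\Lambda$.

\begin{lem}\label{lem:converge}
Let $\Lambda_n\to\Lambda$, and let $\delta_n\to0$ be polynomials of bounded degree. Suppose $B$ is tame for $\Lambda$ and $B+\delta_n$ is tame for $\Lambda_n$. Then their fronts satisfy $Z_n\to Z$. If $B$ is ample, the exceptional set contains no component of the branch locus.
\end{lem}

\begin{proof}
Consider a component of the limit hypersurface which is not contained in $Z$. Its conormal at a general point is a limit of conormals of $Z_n$. By \eqref{eq:slope} these are proportional to $(\dot h,\dot v)\mapsto\dot h(x_n)-\dot v$ for critical points $x_n$. We have $x_n\to\infty$, since the point is not on $Z$.

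The norm of this covector is at least a constant times $|x_n|$. So the limit annihilates $\partial_v$, and the component is vertical. In the ample case the norm also dominates $|\ell(x_n)|^2$ for $\ell\in K$. So the component is invariant under $K$, which no component of the branch locus is.
\end{proof}

Let $B$ be tame and let $h$ be a regular polynomial in its closure. Choose $h_n\to h$ in $B$, restrict to $h_n+V^*$, and apply $\spc_n$ at a general point near $h$. This gives a functor
\[\Phi_h:\Dec(B)\to\Dec(Z_h).\]
By Lemma~\ref{lem:limit}(c) and the convexity of $B$, it is independent of the sequence and of $n\gg0$.

We say that $B$ \emph{dominates} $B'$ if $B'+\delta\subset B$ for arbitrarily small $\delta$. A standard chart dominates every family of lower degree.

\begin{lem}\label{lem:Phi}
\begin{enumerate}[(a)]
\item Let $h_s$ be a path of regular polynomials in $\overline B$, such that the critical points of $h_s+a$ are bounded for bounded $a$. Then the functors $\Phi_{h_s}$ are related by transport.
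\item If $B$ dominates an ample family $B'$, the $\Phi_h$ define a functor $\Phi_{B'}:\Dec(B)\to\Dec(B')$. We have $\Phi_h\Phi_{B'}\simeq\Phi_h$ for every regular $h\in\overline{B'}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s_n\to s$, then $\Phi_{h_s}\simeq\spc_n\Phi_{h_{s_n}}$ by Lemma~\ref{lem:limit}(b), and here $\spc_n$ is just transport. This proves (a). For (b), apply Lemmas~\ref{lem:converge} and \ref{lem:limit}(a) to $B'+\delta_n$. The last claim follows from Lemma~\ref{lem:limit}(b), approaching $h$ through general points of $B'$.
\end{proof}

\subsection{Local structure}

\begin{lem}\label{lem:split}
Let $B$ be tame, $\cC\in\Dec(B)$ and $h\in B$. As a decomposed category near $h$, each cluster is an orthogonal direct sum $\bigoplus_x\cC_x$ over the critical points with the given value. The summand $\cC_x$ is supported on the sheets issuing from $x$.
\end{lem}

\begin{proof}
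Choose $\ell\in V^*$ separating these critical points, and let $c$ be their common value. On $h+\tau\ell$, the values issuing from $x$ are $c+\tau\ell(x)+o(\tau)$. Merging each group gives an SOD of the cluster indexed by the points $x$.

As $\tau$ circles the origin, the groups perform a full twist, so the full twist fixes this SOD. It sends each final segment of the SOD to its double orthogonal. Hence the components are mutually orthogonal. The decomposition is thus a direct sum at one point, and mutations preserve this property.
\end{proof}

\begin{lem}\label{lem:stable}
Let $h$ be a general member of a chart. For $a_0\in V^*$ outside a subset of codimension two, the following holds. Let $h_p$ be any holomorphic deformation of $h=h_0$, defined near the critical points of $h-a_0$. Then every decomposition over $h+V^*$ extends to the front of $h_p-a$, for $(p,a)$ near $(0,a_0)$.
\end{lem}

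\begin{proof}
The critical points of $h_p-a$ form the fibre over $a$ of the map $\pi_p:\Lambda\to V^*$, $\pi_p(x,\xi)=dh_p(x)-\xi$. By Lemma~\ref{lem:split} we may treat one point $\lambda\in\Lambda$ at a time. It suffices to show that the branch locus of its local front is empty, or is a smooth hypersurface transverse to $\{p=0\}$. Since $\pi_0$ is finite, we may ignore subsets of codimension two in $\Lambda$.

Suppose $\lambda$ is a smooth point. The Jacobian of $\pi_0$ at $\lambda$ is a reduced polynomial in the Hessian of $h$. So for general $h$ the ramification divisor is reduced, and $\pi_0$ is unramified or a fold at $\lambda$. Both properties persist under deformation. At a fold with branch divisor $D=0$, the two values differ by $D^{3/2}$ times a unit, by \eqref{eq:slope}.

Now let $\lambda$ be a general point of a divisor $\Sigma$ of singular points. In coordinates in which $\Sigma$ is a coordinate subspace, each branch has the form $(s,t)\mapsto(s,t^m\nu(s,t))$ with $\nu\ne0$. The limiting tangent planes are Lagrangian, so $d\pi_0$ is injective on them for general $h$. Therefore $\pi_p(\Sigma)$ is a smooth hypersurface $D(p,a)=0$, and $D\circ\pi_p$ is $t^m$ times a unit on each branch.

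The critical points $x_i$ and values $v_i$ are thus holomorphic in a root of $D$ and the remaining coordinates. Moreover $x_i=x_0+O(D)$, where $x_0$ comes from $\Sigma$. Write $v_i-v_j=D^eu$ with $u\not\equiv0$ on $\{D=0\}$. We must show that $u(0,a_0)\ne0$.

For a coordinate direction $\partial_p$, put $g=\partial_ph_p$ and $\vartheta=\partial_p+dg(x_0)\cdot\partial_a$. This vector field is tangent to $\{D=0\}$. By \eqref{eq:slope},
\begin{align*}
|\vartheta(v_i-v_j)|&=|g(x_i)-g(x_j)-dg(x_0)(x_i-x_j)|\\
&\le C|D|\,|x_i-x_j|=C|D|\,|\partial_a(v_i-v_j)|.
\end{align*}
Dividing by $|D|^e$ gives $|\vartheta u|\le C'|u|$ on $\{D=0\}$. So the zero set of $u$ there is invariant under the flows of these fields. It follows that $u\not\equiv0$ on $\{D=0,\,p=0\}$. Hence $u(0,a_0)$ is the leading coefficient for the undeformed family, and this is nonzero for general $\lambda$.
\end{proof}

\subsection{Extension to test functions of higher degree}\label{sub:extension}

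Let $h$ be a general member of a chart on $V$. Let $U$ be a vector space with a nondegenerate quadratic form $Q$. Put $L=V^*\times V\times U$, with points $z=(a,x',u)$, and equip $V\times L$ with the product of $\Lambda$ and the zero section.

Let $\Theta(z)$ be the multivalued function whose values are the critical values of $h-a$. By \eqref{eq:linear}, $d\Theta$ grows at most linearly. Choose linear coordinates $z_1,\dots,z_m$ on $L$ so that no coordinate hyperplane lies in the branch locus of $\Theta$. For $d\ge3$, put $F=\sum z_i^d$ and $\cP=F+\cO_{<d}(L)$.

Let $\cD$ be the tame family consisting of the polynomials
\[h(x)-a\cdot x+s^{-1}f(z),\qquad \Re s>0,\quad f\in\cP,\]
plus linear functions of $x$. The latter can be absorbed by translating $a$, and we ignore them. After multiplication by $s$, the front of $\cD$ consists of the critical values of $s\Theta+f$.

Fix $a_0$ such that $h-a_0$ is regular, and put
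\[f_0=(a-a_0)\cdot x'+Q(u),\qquad h_1=h(x)-a\cdot x+f_0 .\]
Then $h_1\in\overline{\cD}$ is regular, with the same critical values as $h-a_0$.

\begin{prop}\label{prop:extension}
The family $\cD$ is ample, and $\Phi_{h_1}$ is an equivalence from $\Dec(\cD)$ onto $\Dec(h+V^*)$.
\end{prop}

\begin{proof}
Let $\cC\in\Dec(h+V^*)$. Suppose $f$ is separated, with simple critical points $z_\nu$ off the branch locus of $\Theta$ and critical values of distinct heights. For small $s$, the critical values of $s\Theta+f$ form groups close to $f(z_\nu)+s\Theta(z_\nu)$. We decompose $\cC\otimes\cT$ by the following rule.
\begin{equation}\label{eq:rule}
\text{Refine each component $\cC\otimes\cT_\nu\simeq\cC$ by the decomposition of $\cC$ at $z_\nu$.}
\end{equation}

\emph{Step 1: every object of $\Dec(\cD)$ is of this form.} Merging at small $s$ gives an object of $\Dec(\cP_d^m)$. So the category is functorially of the form $\cC\otimes\cT$, by Lemma~\ref{lem:A}. Each pair $(f,z_\nu)$ gives a decomposition of $\cC$. As in that lemma, it is locally constant in the pair, also when heights cross.

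By translation, the space of pairs is the product of the unramified locus of $\Theta$ with a connected space. So the decomposition depends only on $z_\nu$, and it makes $\cC$ an object of $\Dec(h+V^*)$. We obtain a functor $\kappa:\Dec(\cD)\to\Dec(h+V^*)$. It is fully faithful by Lemmas~\ref{lem:A} and \ref{lem:adjoints}.

\emph{Step 2: reduction to a line.} Let $\ell\in L^*$ be general. We claim that $s\Theta+f-\tau\ell$ is regular whenever $s\ne0$ and $f$ are bounded and $|\tau|$ is large. Put $\tau=\lambda^{1-d}$ and $z=\tilde z/\lambda$. Multiplied by $\lambda^d$, the function becomes
\[F(\tilde z)-\ell(\tilde z)+O(\lambda)+s\lambda^d\Theta(\tilde z/\lambda),\]
and the last term is also $O(\lambda)$.

The critical points of $F-\ell$ are simple, have distinct values, and avoid the asymptotic cone of the branch locus of $\Theta$. Near each of them, two sheets of $\Theta(\tilde z/\lambda)$ never meet for small $\lambda\ne0$. So their difference is a fractional power of $\lambda$ times a unit. Interpolating between the two sheets and using \eqref{eq:slope}, we see that the corresponding critical values are distinct. This proves the claim, and shows that $\cD$ is ample with $K=L^*$.

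The branch locus is therefore finite over the quotient of the parameter space by $\C\ell$. By the Zariski--van Kampen theorem, the monodromy is generated by the loops in a general line of direction $\ell$.

Let $f_\tau=F-\ell'-\tau\ell$, with $\ell'\in L^*$ general. These polynomials are separated. To prove that $\kappa$ is essentially surjective, it is enough to extend \eqref{eq:rule} to a single-valued decomposition on the following set: $f$ is near a large compact disc in this line, and $s$ is small with argument near a fixed general value. It suffices to do this near each $f_{\tau_0}$. Indeed, two extensions which obey \eqref{eq:rule} agree on a convex overlap.

\emph{Step 3: the local extensions.} By Lemma~\ref{lem:split} applied to $\cT$, we may treat each critical point $z_0$ of $f_{\tau_0}$ separately. The critical points of the $f_\tau$ trace out the preimage of a general line under $(z_i)\mapsto(z_i^{d-1})$. So there are two cases.

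In the first case $z_0$ is simple, and $a(z_0)$ avoids the subset excluded in Lemma~\ref{lem:stable}. Eliminating $z$ from $s(h(x)-a\cdot x)+f(z)$ leaves a function of $f$ plus $s$ times a holomorphic deformation of $h-a(z_0)$. That lemma gives the extension.

In the second case, $f_{\tau_0}$ has at $z_0$ the singularity $z_i^d$ plus a nondegenerate quadratic form, and $\Theta$ is unramified at $z_0$. The summand of $\cT$ is $\cA$. Since $\cP_d$ is a versal unfolding, $\cA$ is decomposed for all nearby functions $p$.

Number the sheets so that $\Im(s\Theta_j)$ increases with $j$. Write $\cC=\langle\cC_1,\cC_2,\dots\rangle$ accordingly, and put $p_j=f+s\Theta_j$. The categories $\cC_j\otimes\cA_\nu(p_j)$, ordered first by $j$ and then by height, form an $\infty$-admissible SOD of $\cC\otimes\cA$.

For $j<j'$, all critical values move upwards along the segment from $p_j$ to $p_{j'}$. Hence $\cA_{\le t}(p_{j'})\subset\cA_{<t}(p_j)$ for every $t$. So a component of index $j$ is orthogonal to each component of index $j'$ whose height is not greater. We may therefore reorder the SOD by height. Crossings between different indices exchange orthogonal components, and crossings within one index are mutations in $\cA$. Thus the resulting decomposition is locally constant, and it obeys \eqref{eq:rule}.

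\emph{Step 4: $\kappa\simeq\Phi_{h_1}$.} Let $f$ vary near $f_0$ among polynomials of degree two, and let $s$ vary near $[0,1]$. Eliminating $z$ shows that the critical values of $s\Theta+f$ have the form $c(f)+sR$, with $R$ close to $Z_{h-a_0}$.

As $\epsilon\downarrow0$, the fronts of $s\Theta+f+\epsilon F$ converge to this front, by the proof of Lemma~\ref{lem:converge}. Since $|\Theta|\le C(1+|z|^2)$, the same proof shows that the exceptional set contains no slice $\{s=\mathrm{const}\}$. Choose a path avoiding it along which $s$ decreases from $1$ to $0$.

At the start of the path the window is $\Phi_{h_1}$, by Lemma~\ref{lem:Phi}(a). Near its end, the window is the cluster attached to a simple critical point of $\epsilon^{-1}f+F\in\cP$, which has an isolated value and $a$-coordinate near $a_0$. The space of such pairs of a polynomial and a critical point is connected. It contains separated polynomials, and for these the cluster is $\kappa$.
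\end{proof}

\subsection{Independence of the chart}\label{sub:independence}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
Let $B$ be a chart on $V$, let $h\in B$ be general, and let $U,Q$ be as above. Let $B_1$ be a standard chart on $V\times U$, of degree greater than that of every member of $B$. It dominates the ample family $B+Q+U^*$, whose decompositions are the same as those over $B$. We claim that the resulting functor $\rho:\Dec(B_1)\to\Dec(B)$ is an equivalence.

For $H\in B_1$, consider the polynomial on $V\times L$
\[H^\sharp=h(x)-a\cdot(x-x')-h(x')+H(x',u).\]
Let $B_1^\sharp$ consist of these polynomials plus linear functions. The critical values of $H^\sharp+\alpha\cdot a+\beta\cdot x$ are those of
\[h(x)+\beta\cdot x+(H-h)(x-\alpha,u)\in B_1.\]
So $B_1^\sharp$ is tame and ample, and its front is pulled back along a retraction to $B_1$. This identifies $\Dec(B_1^\sharp)$ with $\Dec(B_1)$. Since $h_1=(h-a_0+Q)^\sharp$, it identifies $\Phi_{h_1}$ with $\rho$.

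For large $d$, the family $\cD$ dominates $B_1^\sharp$, which gives $\sigma:\Dec(\cD)\to\Dec(B_1)$. By Lemma~\ref{lem:Phi}(b) and Proposition~\ref{prop:extension}, $\rho\sigma$ is an equivalence onto $\Dec(h+V^*)$. Hence $\Dec(B)=\Dec(h+V^*)$, the functor $\rho$ has a right inverse, and $\sigma$ has a left inverse.

Now use the coordinates $(x,u)$ and $(a,e)$ on $V\times L$, where $e=x'-x$. Apply what we have just proved to the chart $B_1$, the quadratic form $a\cdot e$, and a standard chart $B_2$ on $V\times L$ of degree greater than $d$. The resulting functor $\rho':\Dec(B_2)\to\Dec(B_1)$ has a right inverse. The path
\[a\cdot e+h(x)+(H-h)(x+\tau e,u),\qquad0\le\tau\le1,\]
joins $H+a\cdot e$ to $H^\sharp$. It has constant critical values and satisfies the hypothesis of Lemma~\ref{lem:Phi}(a). So $\rho'\simeq\sigma\Phi_{\cD}$. Thus $\sigma$ also has a right inverse, and both $\sigma$ and $\rho$ are equivalences.

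Finally take $U=0$, and compare any two charts through a standard chart of higher degree. By Lemma~\ref{lem:Phi}(b), the comparison is unchanged on passing to a standard chart of still higher degree. Hence it is well defined and transitive. For the same reason it equals $\Phi_{B'}$ whenever $B$ dominates $B'$.
\end{proof}

In particular, $\Phi_h\cF$ is defined for every schober $\cF$ and every regular polynomial $h$.

\subsection{Supports, embeddings and specialization}\label{sub:operations}

If $\Lambda'\subset\Lambda$, then $\Sch_{\Lambda'}(V)$ is the full sub-$(\infty,2)$-category of $\Sch_\Lambda(V)$ on which the other components vanish. By Lemma~\ref{lem:support} the inclusion has a right adjoint, which is therefore independent of the chart. When $\Lambda'$ consists of the components lying over a linear subspace $V'$, we denote the right adjoint by $\Gamma_{V'}$.

A \emph{graph embedding} is a polynomial map $\iota:U\to V$ with a linear left inverse. Put $\iota_*T^*_SU=T^*_{\iota(S)}V$. A chart for $\iota_*\Lambda$ pulls back to a chart for $\Lambda$ with the same critical values, and this respects domination. By Theorem~\ref{thm:charts} we get an equivalence
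\[\iota_*:\Sch_\Lambda(U)\xrightarrow{\ \sim\ }\Sch_{\iota_*\Lambda}(V),\]
compatible with composition and with supports.

Let $\Lambda_n\to\Lambda$. Applying Bertini's theorem also to the limit of the $(\Lambda_n)_\infty$, we find standard charts of every degree which are common to $\Lambda$ and the $\Lambda_n$. In any common chart, Lemmas~\ref{lem:converge} and \ref{lem:limit}(a) give
\[\spc_n:\Sch_{\Lambda_n}(V)\to\Sch_\Lambda(V),\qquad n\gg0 .\]

\begin{lem}\label{lem:sp}
For $n\gg0$, the functor $\spc_n$ is independent of the common chart and commutes with graph embeddings.
\end{lem}

\begin{proof}
It suffices to compare common charts $B$ and $B'$ with $B$ dominating $B'$. Let $h\in B'$ be general, and let $h_j\to h$ be general members of $B$. Then $\Phi_h\spc_n$ is computed from $h_j$ and $\Lambda_n$ with $n\gg j$, while $\spc_n\Phi_h$ is computed in the same way with $j\gg n$. Join the two choices of $h_j$ by a segment and apply Lemmas~\ref{lem:converge} and \ref{lem:limit}(c). The second assertion follows by using a chart and its pullback.
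\end{proof}

\section{Monodromic schobers}\label{sec:mon}

Let $\C^\times$ act on $V\times N$, trivially on $V$ and with positive weights $w_i$ on the coordinates $z_i$ of $N$. In this section all Lagrangians are invariant under this action. We prove the following.

\begin{thm}\label{thm:contract}
Let $\Lambda_n\to\Lambda$ be invariant Lagrangians. Then $\spc_n\Gamma_V\simeq\Gamma_V\spc_n$ for $n\gg0$.
\end{thm}

There are two difficulties. Moving critical values may merge with fixed ones in the limit, and they may escape to infinity. Lemma~\ref{lem:ray} handles the first and Lemma~\ref{lem:propagate} the second.

\subsection{Sweeping}

Write $x=(y,z)\in V\times N$. We use the test functions
\[h_b=f(y)+Q(z)-b\cdot z,\qquad b\in N^*,\]
where $f$ is a general polynomial of degree two and $Q$ is a general quadratic form. The leading forms of the $h_b$ vary in a base point free system, so the $h_b$ lie in a standard chart. By \eqref{eq:slope}, the derivative of a critical value with respect to $b$ is $-z$.

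The image of $\Lambda|_{z=0}$ in $T^*V$ is isotropic. So, as $b$ varies, only finitely many critical points have $z=0$, and their values are distinct. Let $R'$ be the set of these values, and let $x_c$ be the point with value $c\in R'$. For general $b$, the points of $Z_b\cap R'$ are those coming from components of $\Lambda$ over $V$. They are the fixed points for $\Gamma=\Gamma_V$.

Invariance implies that $\sum w_iz_i\zeta_i=0$ on $\Lambda$, where $\zeta$ is dual to $z$. Hence every critical point of $h_b$ satisfies
\begin{equation}\label{eq:euler}
\Big|\sum w_ib_iz_i\Big|\le C|z|^2,
\end{equation}
with $C$ depending only on $Q$ and the weights. Call a critical point \emph{radial} if $z$ is a nonzero multiple of $\bar b$. By \eqref{eq:euler}, a radial point satisfies
\begin{equation}\label{eq:gap}
|b|\le C'|z|.
\end{equation}

\begin{lem}\label{lem:radial}
Let $\Delta$ be a disc. If $|b|$ is large, no radial critical point has its value in $\Delta$.
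\end{lem}

\begin{proof}
Otherwise divide $x$ and $b$ by $|b|$ and pass to a limit $(\hat x,\hat b)$, using \eqref{eq:linear}. By \eqref{eq:gap} we have $\hat b\cdot\hat z\ne0$. Let $q$ be the leading form of $h_b$. Since the values are bounded, $q(\hat x)=\hat b\cdot\hat z$. But $(\hat x,dq(\hat x)-\hat b)$ lies in $\Lambda_\infty$, which is invariant under scaling of the base. So $2q(\hat x)=\hat b\cdot\hat z$, a contradiction.
\end{proof}

Let $S_r=\{|b|\le r\}$. Suppose $b\in S_r$ and $x$ is a critical point with $z\ne0$, and that either $|b|<r$ or $x$ is not radial. By moving $b$ within $S_r$ we can move the value of $x$ in any direction; on the boundary we use the complex tangent space of the sphere. All values issuing from $x$ move together to first order.

Suppose also that the value of $x$ lies on a ray. Then there is a short path in $S_r$, near $b$, along which these values cross the ray from below to above. We may arrange that they all cross before the original position, or all after it. We call this a \emph{backward} or \emph{forward sweep}.

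\begin{lem}\label{lem:ray}
Let $\cC$ be a schober, or a window of one, decomposed over a neighbourhood of $S_r$. Let $\Delta$ be a disc with horizontal tail $\rho$. Assume that $\Delta$ contains $Z_{b_0}$ for a general $b_0\in S_r$, and contains no value of a radial critical point with $|b|=r$. If $\Hom(\cC_\rho(b),E)=0$ for all $b\in S_r$, then $E\in\Gamma\cC$.
\end{lem}

\begin{proof}
Let $\delta$ be a cut from a moving point of $Z_{b_0}$. We may assume that $\delta[0,1]\subset\Delta\setminus R'$ and $\delta[1,\infty)=\rho$. Let $\cN_\ell$ be generated by the categories $\cC_{\delta[\ell,\infty)}(b)$ for $b\in S_r$. It suffices to show that $\cN_0=\cN_1$.

By semicontinuity and compactness, $\cN_{\ell'}=\cN_\ell$ for $\ell'$ slightly less than $\ell$. It remains to show that for $\ell<1$ the category $\cN_\ell$ is generated by the $\cN_{\ell'}$ with $\ell'>\ell$.

Modulo these, $\cN_\ell$ is generated by the summands $\cC_x$ of clusters at $\delta(\ell)$. Perform a forward sweep of $x$. The part of $\cC_x$ generated by the values below $\delta$ goes from all of $\cC_x$ to zero. It changes only by components of values lying on $\delta$ beyond $\delta(\ell)$. So these components generate $\cC_x$.
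\end{proof}

\subsection{Propagation}

\begin{lem}\label{lem:propagate}
Let $\cC\in\Sch_\Lambda(V\times N)$, and let $c$ be a fixed point. Let $\gamma$ be a ray which leaves $c$ horizontally and otherwise avoids $R'$. If $E\in\cC_\gamma(b)$ for all $b$ near $0$, then $E\in\Gamma\cC$.
\end{lem}

\begin{proof}
Call $b$ \emph{free} if $h_b$ is regular and $Z_b\cap\gamma=\{c\}$. For any $b$ and $\ell\ge0$, put
\[\cC[b,\ell]=\cC_\gamma(b)/\cC_{\gamma(\ell,\infty)}(b).\]
This is the window around the segment $\gamma[0,\ell]$.

\emph{Step 1: continuation of $E$.} Let $D$ be the set of $b$ for which $(x_c,dh_b(x_c))$ lies on more than one component of $\Lambda$. It is a proper subvariety of $N^*$, invariant under the weighted scaling.

For $b\notin D$ the critical point $x_c$ is simple. So for free $b'$ near $b$, the category $\cC_\gamma(b')$ maps equivalently onto the summand of $x_c$ in $\cC[b,0]$. The isomorphism classes of objects of these summands therefore form a covering space of $N^*\setminus D$. The object $E$ gives a section near $0$. It extends to all of $N^*\setminus D$, because $D$ is a weighted cone. We obtain objects $E_b\in\cC_\gamma(b)$ for all free $b$.

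Call $(b,\ell)$ \emph{good} if the isomorphism class of $E_{b'}$ in $\cC[b,\ell]$ is constant for free $b'$ near $b$, and \emph{bad} otherwise. Goodness passes to smaller $\ell$. It is also an open condition, since $\cC[b',\ell']\to\cC[b,\ell]$ is fully faithful when $\ell'$ is slightly larger than $\ell$ and $b'$ is close enough to $b$. By hypothesis, $(b,0)$ is good for $b$ near $0$.

\emph{Step 2: minimal bad pairs.} Suppose that $(b,\ell)$ is bad, that $\ell>0$, and that $\ell$ is minimal among bad pairs with $b\in S_r$. Let $\cM=\bigoplus\cC_x\subset\cC[b,\ell]$ be the cluster at $\gamma(\ell)$.

By minimality, $E_{b'}$ is constant modulo $\cM$. Let $E^+$ be its lift with $\Hom(E^+,\cM)=0$. Then
\[E_{b'}\simeq\Cone(P_{b'}E^+\to E^+),\]
where $P_{b'}$ is the right projection to the part of $\cM$ generated by the values above $\gamma$. Since $(b,\ell)$ is bad, there is an $x$ with $\Hom(\cC_x,E^+)\ne0$.

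We claim that $|b|=r$ and that this $x$ is radial. Otherwise perform a backward sweep of $x$. Consider the left projection of $E_{b'}$ to $\cC_x$, which is the $x$-summand of $P_{b'}E^+[1]$.

At each point $b''$ of the sweep there is $\ell'<\ell$ such that no value issuing from $x$ lies on $\gamma(\ell',\infty)$. The left projection to $\cC_x$ then kills $\cC_{\gamma(\ell',\infty)}(b'')$, because the other summands of $\cM$ are orthogonal to $\cC_x$. As $(b'',\ell')$ is good, the projection of $E_{b'}$ is constant along the sweep. It is zero at the start. At the end it is the shifted right projection of $E^+$ to $\cC_x$, which is nonzero. This proves the claim.

\emph{Step 3: every pair $(b,0)$ is good.} Otherwise choose a bad pair $(b_*,0)$ with $r_*=|b_*|>0$ minimal. We first claim that there is $\ell_0>0$ such that $(b,\ell_0)$ is good whenever $|b|<r_*$.

If not, Step 2 gives pairs $(b_j,\ell_j)$ with $|b_j|\to r_*$ and $\ell_j\to0$, and radial points $x_j$ with $\Hom(\cC_{x_j},E^+)\ne0$. By \eqref{eq:gap}, the $x_j$ converge to a critical point other than $x_c$, with value $c$. Then $\cC_{x_j}$ and $E^+$ come from different summands of the limiting cluster, contradicting Lemma~\ref{lem:split}.

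It follows that for free $b$ near $b_*$ with $|b|<r_*$, the image of $E_b$ is a single object $\bar E$ in the summand $\cE\subset\cC[b_*,0]$ of $x_c$. We may assume $\bar E\neq 0$. For $b$ near $b_*$, put
\[u(b)=\min\{t:\bar E\in\cE_{\le t}(b)\}.\]
Give the values of height $u(b)$ cuts which pass just below that height. Let $J$ be the set of critical points of that height at which $\bar E$ has a nonzero component, using Lemma~\ref{lem:split}. An object lies in the subcategory generated by some components of an SOD exactly when its other components vanish. Therefore
\begin{equation}\label{eq:max}
u(b+\beta)=u(b)+\max_{x\in J}\Im(-\beta\cdot z)+o(\beta).
\end{equation}
In particular $u$ is continuous, and $u=\Im c$ for $|b|\le r_*$.

Let $\phi=\epsilon^2+r_*^2-|b|^2-|b-b_*|^2$, with $\epsilon$ small. The lens $\{\phi\ge0,\ |b|\ge r_*\}$ lies within $\epsilon$ of $b_*$. Suppose that $u>\Im c$ at some point of it with $\phi>0$. For small $\eta>0$, the function $u-\eta/\phi$ then has a maximum in the interior of the lens.

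By \eqref{eq:max}, at this maximum some $x\in J$ has $z\ne0$ proportional to $\partial\phi$. So $z$ is nearly proportional to $\bar b$. But $z$ is small, since $x$ is near $x_c$. This contradicts \eqref{eq:euler}.

Thus $\bar E\in\cE_{\le\Im c}(b)$ for all $b$ near $b_*$, and symmetrically $\bar E\in\cE_{\ge\Im c}(b)$. So $\bar E\in\cE_\gamma(b)$ for all free $b$ near $b_*$. It therefore defines a section of the covering of Step 1 near $b_*$, which must agree with $E_b$. Hence $(b_*,0)$ is good after all.

\emph{Step 4: conclusion.} Suppose that some pair $(b,\ell)$ is bad. By Lemma~\ref{lem:radial}, choose $r\ge|b|$ so that no radial critical point over the sphere of radius $r$ has its value on $\gamma[0,\ell]$. A minimal bad pair over $S_r$ then contradicts Step 2 or Step 3.

So every pair is good. The class of $E_b$ in $\cC$ is thus locally constant, and $E\in\cC_\gamma(b)$ for all $b$. Now apply Lemma~\ref{lem:ray}, with a large disc whose tail lies above $\gamma$ and a radius given by Lemma~\ref{lem:radial}.
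\end{proof}

\subsection{Supports and specialization}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
The projective closures of the $\Lambda_n$ converge to a Lagrangian over projective space. Choose a Whitney stratification adapted to it and to the hyperplane at infinity. Take $f$ and $Q$ general for $\Lambda$ and all the $\Lambda_n$, and such that the quadric at infinity is transverse to the strata.

Critical points of $h_b$ on the $\Lambda_n$, with bounded $b$ and bounded value, are then bounded. Otherwise a limiting level quadric would be tangent to a stratum at infinity. The same holds for nearby test functions, so the exceptional set misses all the $h_b$.

For $\Lambda$, choose a disc $\Delta$ containing $R'$ and $Z_0$ in its interior, and choose $r$ as in Lemma~\ref{lem:radial}. Choose a larger disc $\Delta^+$ containing $Z_b$ for all $b\in S_r$.

Let $n\gg0$ and $\cC\in\Sch_{\Lambda_n}(V\times N)$. The window $\cC'=\cC_{\Delta^+}$ is decomposed over a neighbourhood of $S_r$, and it merges to $\spc_n\cC$. The estimate \eqref{eq:gap} is uniform in $n$, so limits of radial points over the sphere of radius $r$ are radial. Hence $\Delta$ and $r$ satisfy the hypotheses of Lemma~\ref{lem:ray} for $\cC'$.

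The subobject $\spc_n\Gamma\cC$ of $\spc_n\cC$ is supported over $V$, so it lies in $\Gamma\spc_n\cC$. Conversely, let $E\in\Gamma\spc_n\cC$. The tail $\rho$ of $\Delta$ misses $R'$. So each $\cC'_\rho(b)$ lies in the subcategory generated by the moving components of $\spc_n\cC$. By Lemma~\ref{lem:ray}, $E\in\Gamma\cC'$.

By Lemma~\ref{lem:support}, $\Gamma\cC'$ is generated by objects which lie in $\cC'_\gamma(b)$ for all $b$, where $\gamma$ is a ray from a fixed point for $\Lambda_n$. Near $b=0$, a tail of $\Delta^+$ identifies $\cC'$ with a subcategory of $\cC$. By Lemma~\ref{lem:propagate} these objects lie in $\Gamma\cC$. Hence $E\in\spc_n\Gamma\cC$.
\end{proof}

\section{Direct images}\label{sec:direct}

We can now categorify \eqref{eq:classical}. We first define nearby cycles.

\begin{lem}\label{lem:nearby}
Let $\iota_t$ be graph embeddings of bounded degree which, together with their left inverses, depend continuously on a parameter $t$. Let $T_1\supset T_2\supset\cdots$ be path-connected sets of parameters, such that $\iota_{t_n*}\Lambda\to\Lambda_0$ whenever $t_n\in T_n$. Then the functor
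\[\psi=\spc_n\circ\,\iota_{t_n*}:\Sch_\Lambda\to\Sch_{\Lambda_0}\]
is independent of the sequence and of $n\gg0$.
\end{lem}

\begin{proof}
Given two sequences, join their $n$th terms by a path $t(n,s)$ in $T_n$. Let $B$ be a standard chart for $\Lambda_0$ common to both sequences. Let $G$ be a leading form in a standard chart for $\Lambda$ of large degree. Put
\[\phi_{n,s}(H)=H\circ\iota_{t(n,s)}+\epsilon_nG,\qquad H\in B.\]
The pulled back front is that of $H+\epsilon_nG\circ p$ on $\iota_{t(n,s)*}\Lambda$, where $p$ is the left inverse. If the $\epsilon_n>0$ are small enough, these fronts converge by Lemma~\ref{lem:converge}, and the two ends compute the two functors by Lemma~\ref{lem:limit}(b). Apply Lemma~\ref{lem:limit}(c).
\end{proof}

\begin{defn}
Let $g:U\to V$ be a polynomial map. Let $\psi_g$ be the nearby cycles for $\iota_t(x)=(g(x),tx)$ as $t\downarrow0$, and let $i:V\to V\times U$ be the inclusion of $V\times0$. We put
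\[g_!=i_*^{-1}\,\Gamma_V\,\psi_g .\]
The singular support of $g_!\cF$ is given by the components of $\lim\iota_{t*}\Lambda$ lying over $V\times0$.
\end{defn}

\begin{thm}\label{thm:compose}
For polynomial maps $U\xrightarrow{g}V\xrightarrow{g'}W$, we have $(g'g)_!\simeq g'_!g_!$.
\end{thm}

\begin{proof}
We suppress the equivalences given by linear inclusions. Consider the graph embeddings
\[\iota_t:U\to W\times V\times U,\qquad \iota_t(x)=(g'g(x),\,t_1g(x),\,t_2x),\qquad t\in(\C^\times)^2 .\]
The Lagrangians $\iota_{t*}\Lambda$ form a torus orbit in a Chow variety. So they extend to a family $\Lambda_\sigma$ over a smooth toric blow-up of $\C^2$ centred at the origin.

Let $T_+$ be the closure of the positive real quadrant in this surface. For each $\sigma\in T_+$, Lemma~\ref{lem:nearby} gives a functor $\psi_\sigma$, by letting $t\to\sigma$ within the quadrant. By Lemma~\ref{lem:limit}(b),
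\begin{equation}\label{eq:iterate}
\psi_\sigma\simeq\spc_n\psi_{\sigma_n}\qquad\text{if }\sigma_n\to\sigma\text{ and }n\gg0 .
\end{equation}
The exceptional divisor meets $T_+$ in an interval $I$. Its endpoints $\sigma'$ and $\sigma''$ lie on the strict transforms of $\{t_1=0\}$ and $\{t_2=0\}$ respectively.

\emph{The functor $\Gamma_W\psi_\sigma$ is constant along $I$.} Let $\sigma_n\to\sigma$ in $I$. We may assume that the $\sigma_n$ lie in one torus orbit. This orbit is fixed by a one-parameter subgroup with both weights positive, so the $\Lambda_{\sigma_n}$ and $\Lambda_\sigma$ are invariant under that subgroup. By \eqref{eq:iterate} and Theorem~\ref{thm:contract},
\[\Gamma_W\psi_\sigma\simeq\spc_n\Gamma_W\psi_{\sigma_n}.\]
The components of $\Lambda_{\sigma_n}$ over $W$ are torus invariant, so they do not depend on $n$. Thus the last $\spc_n$ is the identity. The equivalence class of $\Gamma_W\psi_\sigma$ is therefore locally constant on $I$, hence constant.

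\emph{At $\sigma'$ it is $(g'g)_!$.} The map $\iota_t$ is still a graph embedding when $t_1=0$. By Lemma~\ref{lem:nearby}, we may compute $\psi_{\sigma'}$ along $t_1=0$, which gives $\psi_{g'g}$.

\emph{At $\sigma''$ it is $g'_!g_!$.} Let $j_s(y,x)=(g'(y),sy,x)$. Then $\iota_t(x)=j_{t_1}(g(x),t_2x)$, so Lemma~\ref{lem:sp} gives $\psi_{(s,0)}\simeq j_{s*}\psi_g$ for $s>0$. The Lagrangians $\Lambda_{(s,0)}$ are invariant under scaling of $U$.

Let $s_n\downarrow0$. Using \eqref{eq:iterate}, Theorem~\ref{thm:contract} and Lemma~\ref{lem:sp}, we obtain
\[\Gamma_{W\times V}\,\psi_{\sigma''}\simeq\spc_n\Gamma_{W\times V}\,j_{s_n*}\psi_g\simeq\spc_n\,j_{s_n*}\Gamma_V\psi_g\simeq\psi_{g'}\,g_! .\]
Applying $\Gamma_W$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g$ is a graph embedding, so is $\iota_0$, and Lemma~\ref{lem:nearby} gives $g_!\simeq g_*$. In particular $\id_!\simeq\id$.

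Suppose that $\Lambda$ lies over a closed subvariety $X\subset U$, and that two polynomial maps agree on $X$. Along the segment joining them, the Lagrangian $\iota_{t*}\Lambda$ does not change. By Lemma~\ref{lem:nearby}, the two maps have the same direct image.

So for a morphism of embedded affine varieties we may define $g_!$ using any polynomial extension. Its singular support lies over the closure of the image of $g$. Theorem~\ref{thm:compose} gives compatibility with composition.

Finally, let $g$ be an isomorphism of embedded varieties, and extend its inverse to a polynomial map $g^{-1}$. Then $\iota_t(S)$ is the image of $g(S)\times0$ under $(y,z)\mapsto(y,z+tg^{-1}(y))$. So $g_!$ maps $\Sch(X,\cS)$ to $\Sch(X',g(\cS))$, with inverse $(g^{-1})_!$. This proves independence of the embedding.
\end{proof}

\section{Schobers on a line}\label{sec:line}

Let $R\subset\C$ have $n$ points. After a choice of cuts, a Kapranov--Schechtman schober on $(\C,R)$ is a collection of spherical functors $S_j:\Phi_j\to\Psi$. Its Fukaya--Seidel category $\Phi=\langle\Phi_1,\dots,\Phi_n\rangle$ has gluing functors $S_i^RS_j$, and the $S_j$ extend to a spherical functor $S:\Phi\to\Psi$. See \cite{KSS}, and \cite[\S5]{Oki} for the $(\infty,2)$-category $\Sch(\C,R)$.

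\begin{prop}\label{prop:line}
Let $\Lambda$ be the union of the zero section and the cotangent fibres over $R$. Then $\Sch_\Lambda(\C)\simeq\Sch(\C,R)$, and $\Fuk(\C,\cF)\simeq\ker(S:\Phi\to\Psi)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:charts} we may use the test functions $(x-a)^2$. Their critical values are $0$ and $(r-a)^2$ for $r\in R$. This front has a simple tangency at each $a=r$ and a node at each $a=(r+r')/2$. These singularities persist when $R$ moves, so we may take $R=\{3^j\sqrt{-1}:1\le j\le n\}$.

For $\Re a<0$, take as cuts the images of the horizontal rays from $R$ and from $a$. When exactly $j$ points of $R$ lie below $a$, they give an SOD
\[\cC=\langle\Phi_1,\dots,\Phi_j,\Psi_j,\Phi_{j+1},\dots,\Phi_n\rangle,\]
in which the $\Phi_i$ do not depend on $j$. Define $\Phi'_j$ by $\langle\Psi_{j-1},\Phi_j\rangle=\langle\Phi_j',\Psi_{j-1}\rangle$, and put $\cC_j=\langle\Phi_1,\dots,\Phi_j,\Psi_j\rangle$.

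All branch points lie on the imaginary axis, and we approach them from the left. The $j$th tangency imposes that $\langle\Psi_{j-1},\Phi_j\rangle$ is $4$-periodic. Equivalently, its gluing functor is spherical \cite{HLS}, \cite[Proposition 2.5.12]{DKSS}. The node for $i<j$ imposes that $\Phi_i$ is orthogonal to the mutation of $\Phi_j'$ through $\Phi_{j-1},\dots,\Phi_{i+1}$.

By descending induction on $i$, the node conditions say that $\Phi_j'$ is orthogonal to $\Phi_1,\dots,\Phi_{j-1}$. Equivalently, the right projection $\Phi_j\to\cC_{j-1}$ takes values in $\Psi_{j-1}$. So $\cC_j$ is obtained from $\cC_{j-1}$ by gluing along an arbitrary spherical functor $\Phi_j\to\Psi_{j-1}$.

By $4$-periodicity, $\Hom(\Phi_j',\Psi_j)=0$, and right projection to $\cC_{j-1}$ identifies $\Psi_j$ with $\Psi_{j-1}$. Hence an object amounts to spherical functors $S_j:\Phi_j\to\Psi_0$, namely the restrictions of the right projection $S$ to $\Psi_0$. Morphisms match by Lemma~\ref{lem:adjoints}, because a morphism of spherical adjunctions commutes with all iterated adjoints.

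Let $\phi_i\in\Phi_i$ and $\phi_j\in\Phi_j$ with $i<j$. The cone of $S\phi_i\to\phi_i$ lies in $\langle\Phi_i',\dots,\Phi_1'\rangle$. For $l<j$, the right projection of $\phi_j$ to $\cC_l$ lies in $\Psi_l$, so $\Hom(\Phi'_l,\phi_j)=0$. Therefore $\Hom(\phi_i,\phi_j)\simeq\Hom(S\phi_i,S\phi_j)$. This shows that $\Phi=\langle\Phi_1,\dots,\Phi_n\rangle$ is the Fukaya--Seidel category.

For the map to a point, nearby cycles contract $R$ to the origin and give the $4$-periodic SOD $\langle\Psi_0,\Phi\rangle$. Its moving components are $\Psi_0$ and $\Psi_n$. Thus $\Fuk(\C,\cF)=\Psi_0^\perp\cap\Psi_n^\perp=\ker(S|_\Phi)$.
\end{proof}

The proof identifies the Fukaya--Seidel category with the window around $R$ for the test function $y+\epsilon y^2$, where $\epsilon>0$ is small.

\begin{prop}\label{prop:FS}
Let $\cF\in\Sch_\Lambda(U)$, and let $g$ be a regular member of a chart. Then $g_!\cF$ is a schober on $(\C,Z_g)$, and its Fukaya--Seidel category is $\Phi_g\cF$ as a decomposed category.
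\end{prop}

\begin{proof}
A point $(g(x),tx;\eta,\zeta)$ of $\iota_{t*}\Lambda$ satisfies $(x,\eta\,dg(x)+t\zeta)\in\Lambda$. By tameness, a limit of such points with $\eta\ne0$ lies over $(c,0)$ for some $c\in Z_g$. This gives the singular support of $g_!\cF$.

Consider the test function $y+\epsilon y^2+Q(z)-b\cdot z$ for $\psi_g\cF$, with $Q$ general and $\epsilon$ small and general. For $b$ near $0$, its critical values outside $Z_g$ lie within a bounded distance of $-1/4\epsilon$. They do not meet the cuts from $Z_g$. By Lemma~\ref{lem:propagate}, the whole window around $Z_g$ lies in $\Gamma_\C\psi_g\cF$. So this window is the Fukaya--Seidel category of $g_!\cF$.

It is computed by the polynomials
\[g+\epsilon g^2+Q(tx)-b\cdot tx\]
with $t\ll\epsilon$, after adding a much smaller leading form as in Lemma~\ref{lem:nearby}. For $\epsilon\ll t$, the same polynomials compute $\Phi_g\cF$. By Lemma~\ref{lem:limit}(c), it suffices to show that their fronts over the $b$-space converge to the constant front $Z_g$ as $(\epsilon,t)\to0$.

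As in Lemma~\ref{lem:converge}, we need only consider critical points with bounded value and bounded slope $tx$. For these, $g+\epsilon g^2$ is bounded, so
\[(1+2\epsilon g)^2=1+4\epsilon(g+\epsilon g^2)\to1 .\]
Hence $x$ is critical for $g$ plus a linear function which tends to zero. By tameness, $x$ tends to a critical point of $g$.
\end{proof}

\begin{eg}\label{eg:constant}
If $\Lambda$ is the zero section of $T^*\C^m$, a quadratic chart has a single sheet, so $\Sch_\Lambda(\C^m)\simeq\St$. Let $\underline k$ be the schober corresponding to $k$-modules. Every polynomial map $g:\C^m\to\C^l$ then has a Lefschetz schober $g_!\underline k$.

Let $l=1$, and let $g$ be general of degree $d$. By Proposition~\ref{prop:FS} and Lemmas~\ref{lem:Phi}(a) and \ref{lem:A}, the Fukaya--Seidel category of $g_!\underline k$ is $\cA^{\otimes m}$. For $k=\C$, a theorem of Futaki--Ueda \cite{FU} identifies this with the ind-completion of the Floer-theoretic Fukaya--Seidel category of $x_1^d+\dots+x_m^d$.
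\end{eg}

\end{document}
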